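\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fk}{\mathfrak}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}

\title{The Liouville property of complex homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A complex manifold has the \emph{Liouville property} if all its plurisubharmonic functions, bounded or not, are constant. We characterize this property for every homogeneous manifold $G/H$ of a complex Lie group. For simply connected $G$, it fails exactly when $H$ has a bounded orbit through a vector not fixed by $G$ in some finite dimensional holomorphic representation, or preserves a Busemann function on the symmetric space attached to $G$. For solvable $G$, the criterion answers two questions of Farooki and Gilligan, and we also disprove a conjecture of theirs. For perfect $G$, it settles a case left open by Winkelmann.
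\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{complex homogeneous manifold} is a quotient $X=G/H$ of a connected complex Lie group by a closed complex subgroup. We say that $X$ has the \emph{Liouville property} if every plurisubharmonic function on $X$, bounded or not, is constant. Compact manifolds have this property, and so do many non-compact ones, such as $\mathbb{CP}^2$ minus a point. It is stronger than the absence of non-constant holomorphic functions, as the non-compact Cousin groups show. In this paper we determine all the pairs $(G,H)$ for which it holds.

The answer was known for special classes of groups. A nilmanifold always has a plurisubharmonic exhaustion (see \cite{GMO}), so it has the Liouville property only when it is compact. Berteloot and Oeljeklaus \cite{BO} studied semisimple groups, and their work covers the Zariski dense discrete subgroups of simple groups. Winkelmann treated lattices in \cite{W2}. In \cite{W1} he treated Zariski dense subgroups of perfect algebraic groups in which the semisimple elements are dense. He observed that his method fails for Margulis' subgroups of $SL_2(\C)\ltimes\C^3$, and left open whether these admit non-constant invariant holomorphic functions. The related problem of invariant exhaustions was solved by Loeb \cite{L} for real forms of $G$.

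Recently Farooki and Gilligan \cite{FG} asked which quotients $G/\Gamma$ of a solvable group by a discrete subgroup have the Liouville property, and whether it is enough to test it on pluriharmonic functions. They answered both questions for a class of groups $\C^k\ltimes N$, with $N$ nilpotent, when $\Gamma$ splits or $N$ has step at most two.

We make no assumption on the structure of $G$, and $H$ may be any subgroup, closed or not. After passing to the universal covering of $G$, we show that a non-constant $H$-invariant plurisubharmonic function exists if and only if one of the following occurs:
\begin{itemize}
\item[1)] in some finite dimensional holomorphic representation of $G$, a vector which is not fixed by $G$ has a bounded $H$-orbit;
\item[2)] $H$ preserves a Busemann function on the symmetric space attached to $G$.
\end{itemize}
(See Theorem \ref{main}, where 2) is expressed by characters and highest weight vectors.) This alternative is an analytic counterpart of the description of the non-epimorphic subgroups of reductive algebraic groups (see \cite{BB}).

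The proof is an induction on the dimension of the radical, and the statement carried along concerns invariant pseudoconvex open sets. As in the work of Hirschowitz \cite{Hi}, we measure the distance to the boundary of such a set along the orbits of a subgroup. The main point is to normalize this distance and let the boundary go to infinity. For semisimple $G$ the limit is a convex function on the symmetric space (Section \ref{semi}). In general it yields a plurisubharmonic function which is affine along an abelian normal subgroup, and such a function is rigid enough to produce 1) or 2) (Section \ref{general}).

Section \ref{appl} contains the applications. We answer the two questions of Farooki and Gilligan for all solvmanifolds (see Corollary \ref{solv}) and give a counterexample to their Conjecture 9.4 (see Proposition \ref{counter}). We also treat the Zariski dense subgroups of all perfect groups, Margulis' examples included (see Corollary \ref{perfect}).

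\section{Preliminaries}\label{prel}

\subsection{Pseudoconvex sets}
Plurisubharmonic functions may take the value $-\infty$, but not identically. An open subset of a complex manifold $M$ is called \emph{pseudoconvex} if its intersection with every coordinate ball is pseudoconvex in the usual sense. This condition is local on $M$. It is preserved by holomorphic preimages, by interiors of arbitrary intersections and by increasing unions. It holds for $\{u<c\}$ when $u$ is plurisubharmonic on $M$.

We shall use three classical facts (see \cite[\S2.6]{H1} and \cite[\S3.2]{H2}).
\begin{itemize}
\item[(P1)] Let $D\subset M\times\C^k$ be pseudoconvex and contain $M\times\{0\}$. Let $\delta(x)$ be the radius of the largest open ball centred at $0$ in the fibre of $D$ over $x$. Then $-\log\delta$ is plurisubharmonic or identically $-\infty$ on each component of $M$.
\item[(P2)] Let $M$ be connected, and let $u_n$ be plurisubharmonic on open sets which eventually contain each compact subset of $M$. Suppose that $\limsup_n\sup_Cu_n<\infty$ for each compact $C$, and that $u_n(x_n)$ is bounded below for some relatively compact sequence $x_n$. Then a subsequence converges in $L^1_{\rm loc}$ to a plurisubharmonic function $u$, and along it $\limsup u_n(y_n)\le u(y)$ whenever $y_n\to y$.
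\item[(P3)] An inequality between plurisubharmonic functions which holds almost everywhere holds everywhere.
\end{itemize}
On a connected complex Lie group, a plurisubharmonic function which is bounded above is constant, because it is constant on all the curves $z\mapsto g\exp(z\xi)$, $z\in\C$.

\subsection{The symmetric space of $G$}
Unless otherwise stated, $G$ is a simply connected complex Lie group and $H$ is an arbitrary subgroup. \emph{Invariant} means invariant under right translation by $H$. All representations are finite dimensional and holomorphic. For a group which is not simply connected, one replaces $H$ by its preimage in the universal covering; this does not change the invariant functions.

Write $G=R\rtimes S$, with $R$ the radical and $S\simeq G/R$ semisimple. The quotient $A=G/G'$ by the commutator subgroup is a complex vector space, and $R\to A$ is onto. A \emph{real character} of $G$ is a continuous homomorphism $G\to\R$. It is the real part of a unique holomorphic homomorphism $G\to\C$.

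Fix a maximal compact subgroup $K\subset S$. Then $\fk s=\fk k\oplus\fk p$ with $\fk p=i\fk k$, and $S=K\exp\fk p$. The group $S$ acts on the right, by isometries, on the symmetric space $Z=K\backslash S$. The geodesics through $Kg$ are the curves $t\mapsto K\exp(t\xi)g$, $\xi\in\fk p$. We give $A$ a Euclidean metric and set
\[
\Sigma=Z\times A,\qquad o=(K,0).
\]
This is a Hadamard manifold. The group $G$ acts on it on the right, transitively and by isometries, through $G\to S\times A$.

We recall the form of the Busemann functions of $\Sigma$ (see \cite[\S2.17]{E} and \cite[II.8, II.10]{BH}). Let $t\mapsto(K\exp(t\xi),tx)$ be a unit speed ray. Choose an Iwasawa decomposition $S=K\exp(\fk t)U$ such that $\xi\in\fk t\subset\fk p$ and $-\xi$ is dominant. The Busemann function of the ray is
\[
b(K\exp(\tau)u,y)=-\langle\xi,\tau\rangle-\langle x,y\rangle\qquad(\tau\in\fk t,\ u\in U,\ y\in A).
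\]
Write $-\langle\xi,\cdot\rangle=\sum_{j=1}^ka_j\omega_j$, where the $\omega_j$ are distinct fundamental weights and $a_j>0$. Let $\rho_j$ be the corresponding representations, with $K$-invariant norms and unit highest weight vectors $v_j$. Then
\begin{equation}\label{bus}
b(og)=\chi(g)+\sum_{j=1}^ka_j\log\|\rho_j(g)v_j\|,
\end{equation}
where $\chi$ is a real character, and $\chi\ne0$ if $k=0$. The stabilizer in $G$ of the endpoint of the ray is the common stabilizer of the lines $\C v_j$.

\subsection{Convex functions}
The next two lemmas are known. For the first see \cite{L}; the second is a variant of \cite[Proposition 4.1]{CM}. We include the short proofs.

\begin{lemma}\label{convex}
A plurisubharmonic function $w$ on $S$ which is left invariant under $K$ is finite, and defines a continuous convex function on $Z$.
\end{lemma}
\begin{proof}
For $\xi\in\fk p$ the function $z\mapsto w(\exp(z\xi)g)$ depends only on $\re z$. So it is finite and convex, or identically $-\infty$. If $w(g)=-\infty$, the second case occurs for every $\xi$ and $w\equiv-\infty$. Finite convex functions are continuous.
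\end{proof}

\begin{lemma}\label{cat}
Suppose that $H$ preserves a continuous convex function $\varphi$ on $\Sigma$ which does not attain its infimum. Then there is a ray from $o$ whose endpoint and whose Busemann function are invariant under $H$.
\end{lemma}
\begin{proof}
Let $c_n>\inf\varphi$ decrease to $\inf\varphi$. The sets $C_n=\{\varphi\le c_n\}$ are closed, convex and invariant, and their intersection is empty. Hence the projection $p_n$ of $o$ on $C_n$ tends to infinity. Passing to a subsequence, $p_n$ converges to the endpoint of a ray from $o$, whose Busemann function is $b=\lim\,(d(\cdot,p_n)-d(o,p_n))$.

For $h\in H$, the projection of $oh$ on $C_n$ is $p_nh$. Thus $d(p_nh,p_n)\le d(oh,o)$, and $h$ fixes the endpoint. Therefore $b(yh)=b(y)+b(oh)$ for all $y\in\Sigma$, and $h\mapsto b(oh)$ is a homomorphism. It is non-negative, since
\[
d(oh,p_n)\ge d(oh,C_n)=d(o,C_n)=d(o,p_n).
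\]
So it vanishes.
\end{proof}

\section{The criterion}\label{crit}

We say that $H$ is of \emph{bounded type} if there are a representation $\rho$ of $G$ and a vector $v$, not fixed by $G$, such that $\rho(H)v$ is bounded.

We say that $H$ is of \emph{horospherical type} if there are
\begin{itemize}
\item an integer $k\ge0$ and a real character $\chi$ of $G$, with $\chi\neq0$ if $k=0$,
\item highest weight vectors $v_1,\dots,v_k$, for one Borel subgroup, in non-trivial irreducible representations $\rho_1,\dots,\rho_k$ of $G/R$,
\item positive real numbers $a_1,\dots,a_k$,
\end{itemize}
such that for all $h\in H$
\[
\rho_j(h)v_j=\lambda_j(h)v_j\quad\text{with }\lambda_j(h)\in\C^*,\qquad
\chi(h)+\sum_{j=1}^ka_j\log|\lambda_j(h)|=0.
\]
By \eqref{bus}, the conclusion of Lemma \ref{cat} implies that $H$ is of horospherical type. Neither type includes the other.

\begin{example}
The normalizer of the diagonal torus in $SL_2(\C)$ is of bounded type, since it changes the product of the two basis vectors only by a sign. It lies in no Borel subgroup, so it is not of horospherical type.
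\end{example}

\begin{example}\label{irr}
Let $X$ be the quotient of $(\C^2\setminus\{0\})^2$ by the cyclic group generated by $(x,y)\mapsto(e^{\sqrt2}x,e^{-1}y)$. It is homogeneous under $SL_2(\C)^2$. The isotropy group is of horospherical type, and $\log\|x\|+\sqrt2\log\|y\|$ is plurisubharmonic on $X$. A vector with bounded orbit under the isotropy group is fixed by a maximal unipotent subgroup, so it is a sum of highest weight vectors. Their weights $(m_1,m_2)\in\Z^2$ must satisfy $\sqrt2\,m_1=m_2$, so they vanish. Hence the isotropy group is not of bounded type.
\end{example}

Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be a simply connected complex Lie group and $H$ any subgroup of $G$. The following conditions are equivalent:
\begin{itemize}
\item[a)] every invariant plurisubharmonic function on $G$ is constant;
\item[b)] $H$ is neither of bounded type nor of horospherical type;
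\item[c)] there is a compact set $Q\subset G$ such that the only invariant pseudoconvex open set containing $Q$ is $G$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of {\rm c)}$\Rightarrow${\rm a)} and {\rm a)}$\Rightarrow${\rm b)}]
Assume c), and let $u$ be invariant and plurisubharmonic. For $c>\max_Qu$ we have $\{u<c\}=G$. So $u$ is bounded above, hence constant.

If $H$ is of bounded type, put $u(g)=\sup_{h\in H}\|\rho(gh)v\|$. This function is finite, continuous, plurisubharmonic and invariant. If it were constant, the holomorphic map $g\mapsto\rho(g)v$ would be bounded, and $G$ would fix $v$.

If $H$ is of horospherical type, the right hand side of \eqref{bus} is plurisubharmonic and invariant. It is not constant: for $k=0$ it equals $\chi$, and for $k\ge1$ it is unbounded along a regular dominant one-parameter subgroup of $S$.
\end{proof}

The implication b)$\Rightarrow$c) occupies the next two sections. Note that the failure of c) means that there is a sequence $\Omega_n$ such that
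\begin{equation}\label{seq}
\begin{gathered}
\Omega_n\ne G\text{ is open, invariant and pseudoconvex,}\\
\text{every compact subset of $G$ lies in $\Omega_n$ for all large $n$.}
\end{gathered}
\end{equation}

\section{The semisimple case}\label{semi}

In this section $G=S$, so that $\Sigma=Z$.

\begin{theorem}\label{ss}
If $G$ is semisimple and {\rm c)} fails, then $H$ is of bounded or of horospherical type.
\end{theorem}

We first pass from open sets to functions.

\begin{lemma}\label{lip}
If {\rm c)} fails, there is a non-constant invariant plurisubharmonic function $u$ on $S$ which is the pull-back of a $1$-Lipschitz function on $Z$.
\end{lemma}
\begin{proof}
Take $\Omega_n$ as in \eqref{seq}. The sets $\{g:Kg\subset\Omega_n\}$ are open, since $K$ is compact, and they still satisfy \eqref{seq}. So we may assume that $K\Omega_n=\Omega_n$. Let $d_n(g)$ be the distance in $Z$ from $og$ to the image of $S\setminus\Omega_n$. It is finite and invariant, it is $1$-Lipschitz on $Z$, and $d_n(e)\to\infty$.

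We claim that $-d_n$ is plurisubharmonic on $\Omega_n$. For a unit vector $\xi\in\fk p$, put
\[
d_{n,\xi}(g)=\inf\{t>0:\exp(t\xi)g\notin\Omega_n\}
\]
and consider the open set
\[
D=\{(g,\zeta)\in\Omega_n\times\C:\ |\zeta|\le1\ \text{ or }\ \exp((\log|\zeta|)\xi)g\in\Omega_n\}.
\]
Its boundary points in $\Omega_n\times\C$ have $|\zeta|>1$. Since $i\xi\in\fk k$, near such a point $D$ is the preimage of $\Omega_n$ under the holomorphic map $(g,\zeta)\mapsto\exp((\log\zeta)\xi)g$, for any local branch of the logarithm. Thus $D$ is pseudoconvex in $\Omega_n\times\C$. By (P1), $-d_{n,\xi}$ is plurisubharmonic or identically $-\infty$ on each component of $\Omega_n$. The function $-d_n=\sup_\xi(-d_{n,\xi})$ is continuous, so the claim follows.

By Ascoli's theorem, a subsequence of $d_n(e)-d_n$ converges locally uniformly to a function $u$. It is plurisubharmonic, invariant and $1$-Lipschitz on $Z$, and $u(e)=0$. For large $n$, the maximum of $d_n(e)-d_n$ over the unit sphere of $Z$ centred at $o$ equals $1$. The same is then true of $u$, so $u$ is not constant.
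\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}]
Let $u$ be given by Lemma \ref{lip}. Put $|a|=d(o,oa)$ for $a\in S$, and define
\[
w(g)=\int_Se^{-|a|^2}e^{u(ag)}\,da,
\]
where $da$ is a Haar measure. We have $u(ag)\le u(g)+|a|$, and the volume of balls in $Z$ grows at most exponentially. So the integral converges locally uniformly. The function $w$ is plurisubharmonic and invariant. It is also left invariant under $K$, because $|ak|=|a|$ for $k\in K$. By Lemma \ref{convex} it is convex on $Z$. If it does not attain its infimum, Lemma \ref{cat} shows that $H$ is of horospherical type.

Suppose now that $w$ attains its infimum at $g_0$. Let $\fk j$ be the Lie algebra of the closed subgroup
\[
\{s\in S:\ u(asg_0)=u(ag_0)\text{ for all }a\in S\}.
\]
Since $u$ is not constant, $\fk m=\fk j\cap i\fk j$ is a proper complex subalgebra of $\fk s$.

Let $h\in H$, and write $g_0hg_0^{-1}=k\exp\xi$ with $k\in K$ and $\xi\in\fk p$. We show that $\xi\in\fk m$. We have $w(\exp(\xi)g_0)=w(g_0h)=w(g_0)$. By convexity and minimality, $w(\exp(z\xi)g_0)$ is constant on the strip $0\le\re z\le1$. This constant is an average, with positive density, of the subharmonic functions
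\[
z\longmapsto e^{u(a\exp(z\xi)g_0)},
\]
which depend continuously on $a$. Each of them therefore has the mean value property, and is harmonic in the strip. A positive harmonic function with subharmonic logarithm is constant. Hence $u(a\exp(z\xi)g_0)=u(ag_0)$ for all $a\in S$ and all $z$ in the strip. The strip generates $\C$, so $\xi\in\fk m$.

Let $\fk l=(\fk m\cap\fk k)\oplus(\fk m\cap\fk p)$ be the complexification of $\fk m\cap\fk k$. It is a proper subalgebra of $\fk s$, and it contains all the vectors $\xi$ just considered. There are a representation $\rho$ of $S$ and a vector $v$ which is annihilated by $\fk l$ and is not fixed by $S$:
\begin{itemize}
\item If $\fk l$ is an ideal, take a non-zero vector of the complementary ideal, in the adjoint representation.
\item Otherwise take a generator of the line $\bigwedge^d\fk l\subset\bigwedge^d\fk s$, where $d=\dim\fk l$. It is annihilated by $\fk l$, because $\fk m\cap\fk k$ acts on itself by skew-symmetric, hence traceless, maps.
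\end{itemize}
Then $\rho(g_0hg_0^{-1})v\in\rho(K)v$ for all $h\in H$. So $\rho(g_0)^{-1}v$ has a bounded $H$-orbit, and $H$ is of bounded type.
\end{proof}

\section{The general case}\label{general}

We prove b)$\Rightarrow$c) by induction on $\dim R$. The case $\dim R=0$ is Theorem \ref{ss}. Assume that $\dim R>0$ and that $H$ satisfies b).

Let $\fk v$ be a minimal non-zero abelian ideal of $\fk g$. The adjoint action of $G$ on $\fk v$ is irreducible. Since $G$ is simply connected, $V=\exp\fk v$ is a closed normal subgroup isomorphic to $\fk v$, and $G/V$ is simply connected. We fix a Hermitian norm on $\fk v$, and write $e^\eta$ for $\exp\eta$ when $\eta\in\fk v$.

The image of $H$ in $G/V$ satisfies b), because both types are preserved by pulling back to $G$. By induction it satisfies c), and hence a). An open subset of $G/V$ is pseudoconvex if its preimage in $G$ is, as one sees from local holomorphic sections. So there is a compact set $Q\subset G$ with the following properties.
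\begin{itemize}
\item[(I1)] If $\Omega\subset G$ is open and pseudoconvex, contains the interior of $Q$, and satisfies $V\Omega H=\Omega$, then $\Omega=G$.
\item[(I2)] An invariant plurisubharmonic function on $G$ which is also invariant under $V$ is constant.
\end{itemize}

\subsection{A uniform bound}
Property (I1) also controls functions which are only Lipschitz along $V$.

\begin{lemma}\label{bound}
Let $\mathcal F$ be a family of invariant functions $G\to[-\infty,+\infty)$. Suppose that each $f\in\mathcal F$ satisfies:
\begin{itemize}
\item[i)] the sets $\{f<c\}$, $c\in\R$, are open and pseudoconvex;
\item[ii)] $f(e^\eta g)\le f(g)+|\eta|$ for $g\in G$ and $\eta\in\fk v$;
\item[iii)] $f\le0$ on $Q$.
\end{itemize}
Then $\mathcal F$ is uniformly bounded above on compact sets.
\end{lemma}
\begin{proof}
For $m=1,2,\dots$, let $W_m$ be the interior of $\bigcap_{f\in\mathcal F}\{f<m\}$. These sets are pseudoconvex and invariant, they increase with $m$, and they contain the interior of $Q$. By ii), $e^\eta W_m\subset W_{m'}$ whenever $m'\ge m+|\eta|$. Thus their union is pseudoconvex and stable under $V$. It equals $G$ by (I1), so each compact set lies in some $W_m$.
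\end{proof}

\subsection{Functions which are affine along $V$}

\begin{proposition}\label{affine}
If {\rm c)} fails for $(G,H)$, there are an invariant plurisubharmonic function $w$ on $G$ and a complex linear form $\mu$ on $\fk v$, of norm $1$, such that
\begin{equation}\label{aff}
w(e^\eta g)=w(g)+\re\mu(\eta)\qquad(g\in G,\ \eta\in\fk v).
\end{equation}
\end{proposition}
\begin{proof}
Take $\Omega_n$ as in \eqref{seq}, and set
\[
\delta_n(g)=\inf\{|\eta|:\ e^\eta g\notin\Omega_n\}\in[0,+\infty].
\]
The function $\delta_n$ is invariant, and $\delta_n(e^\eta g)\ge\delta_n(g)-|\eta|$. For $c\ge0$, the set
\[
\{\delta_n>c\}=\bigcap_{|\eta|\le c}e^\eta\Omega_n
\]
is open and pseudoconvex. In particular $\delta_n$ is lower semicontinuous, and attains its minimum $r_n$ on $Q$ at some point $g_n$. By \eqref{seq}, $r_n\to\infty$. Moreover $r_n$ is finite: otherwise (I1), applied to the interior of $\bigcap_{\eta\in\fk v}e^\eta\Omega_n$, would give $\Omega_n=G$.

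Apply Lemma \ref{bound} to the functions $r_n-\delta_n$. For every compact $C\subset G$ we obtain a constant $m\ge 0$ such that
\begin{equation}\label{low}
\delta_n\ge r_n-m\quad\text{on $C$, for all $n$.}
\end{equation}

For large $n$, define
\[
w_n=r_n\log(r_n/\delta_n)\quad\text{on }\Omega_n.
\]
Then $w_n(g_n)=0$. By (P1), applied to $\{(g,\eta)\in\Omega_n\times\fk v:e^\eta g\in\Omega_n\}$, the function $w_n$ is plurisubharmonic on the component of $\Omega_n$ containing $g_n$. These components eventually contain each compact set. By \eqref{low}, for $g\in C$, fixed $\eta$ and large $n$,
\[
w_n(g)\le r_n\log\frac{r_n}{r_n-m},\qquad
w_n(e^\eta g)\le w_n(g)+r_n\log\frac{r_n-m}{r_n-m-|\eta|}.
\]
The two logarithmic terms tend to $m$ and to $|\eta|$. By (P2) and (P3), a subsequence of $w_n$ converges to an invariant plurisubharmonic function $u$ on $G$ such that
\begin{equation}\label{lipV}
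u(e^\eta g)\le u(g)+|\eta|.
\end{equation}

Next we find a direction in which \eqref{lipV} is asymptotically sharp. There are unit vectors $\theta_n\in\fk v$ with $e^{r_n\theta_n}g_n\notin\Omega_n$. We may assume that $\theta_n\to\theta$ and $g_n\to g_\infty$. For $0\le t<r_n$ we have $\delta_n(e^{t\theta_n}g_n)=r_n-t$, and so $w_n(e^{t\theta_n}g_n)\ge t$. By (P2),
\[
u(e^{t\theta}g_\infty)\ge t\qquad(t\ge0).
\]

By \eqref{lipV}, the functions $g\mapsto u(e^{t\theta}g)-t$ decrease as $t\to+\infty$. They are non-negative at $g_\infty$. Their limit $w$ is therefore plurisubharmonic. It is invariant, it satisfies \eqref{lipV}, and $w(e^{t\theta}g)=w(g)+t$ for all real $t$. Consequently
\[
w(e^\eta g)=w(e^{\eta+t\theta}g)-t\le w(g)+|\eta+t\theta|-t.
\]
Letting $t\to+\infty$ gives $w(e^\eta g)\le w(g)+\re\langle\eta,\theta\rangle$. The same inequality for $-\eta$ at the point $e^\eta g$ gives equality. This is \eqref{aff}, with $\mu=\langle\cdot,\theta\rangle$.
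\end{proof}

\subsection{End of the proof}
The next two lemmas show that \eqref{aff} is incompatible with b).

\begin{lemma}\label{noncentral}
Suppose that an invariant plurisubharmonic function $w$ satisfies \eqref{aff}. If $V$ is not central, then $H$ is of bounded type.
\end{lemma}
\begin{proof}
The module $\fk v$ is irreducible and non-trivial, so neither $\fk v$ nor its dual has a non-zero fixed vector. For $a\in G$, the translate $w^a(g)=w(ag)$ is invariant and satisfies \eqref{aff} with $\mu_a=\mu\circ\Ad(a)$ in place of $\mu$.

We claim that $0$ lies in the convex hull of $\{\mu_a:a\in G\}$. Otherwise there is $\eta\ne0$ such that $\re\mu(\Ad(a)\eta)\ge0$ for all $a$. The holomorphic function $a\mapsto\mu(\Ad(a)\eta)$ is then constant. So the vectors $\Ad(a)\eta-\eta$ span a submodule contained in $\ker\mu$. This submodule is zero, and $\eta$ is fixed, which is impossible.

Thus $\sum c_j\mu_{a_j}=0$ for finitely many $a_j\in G$ and $c_j>0$. The function $\sum c_jw^{a_j}$ is invariant under $V$, so it is constant by (I2). Its summands are plurisubharmonic, hence they are pluriharmonic, and so is $w$. As $G$ is simply connected, $w=\re F$ with $F$ holomorphic. A holomorphic function with zero real part is constant. Therefore $F(gh)-F(g)$ is independent of $g$ for each $h\in H$, and $F(e^\eta g)=F(g)+\mu(\eta)$.

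Let $E$ be the space of invariant holomorphic functions $f$ on $G$ for which there is a linear form $\mu_f$ on $\fk v$ with
\[
f(e^\eta g)=f(g)+\mu_f(\eta)\qquad(g\in G,\ \eta\in\fk v).
\]
It is stable under left translations. By (I2), the kernel of $f\mapsto\mu_f$ consists of the constants, so $E$ is finite dimensional. If $\mu_a\ne\mu$, then $F(ag)-F(g)$ is a non-constant element of $E$.

The evaluations $\operatorname{ev}_g$ span $E^*$, and $\rho(a)\operatorname{ev}_g=\operatorname{ev}_{ag}$ defines a holomorphic representation of $G$ on $E^*$. The vector $\operatorname{ev}_e$ is fixed by $H$ and not by $G$.
\end{proof}

\begin{lemma}\label{central}
Suppose that an invariant plurisubharmonic function satisfies \eqref{aff}. If $V$ is central, then $H$ is of horospherical type.
\end{lemma}
\begin{proof}
Let $\mathcal W$ be the set of all invariant plurisubharmonic functions satisfying \eqref{aff} for the given $\mu$. It is non-empty and convex. It is stable under left translations, because $V$ is central. Lemma \ref{bound} applies to the elements of $\mathcal W$ normalized by $\max_Qw=0$. So, by (P2) and (P3), the image of $\mathcal W$ in the Fr\'echet space $L^1_{\rm loc}(G)/\R$ is compact.

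The solvable group $R$ acts on this compact convex set by continuous affine maps. The Markov--Kakutani theorem, applied along the derived series, gives a fixed point. In other words, there are $w_0\in\mathcal W$ and a homomorphism $\chi_0:R\to\R$ such that
\[
w_0(rg)=w_0(g)+\chi_0(r)\qquad(r\in R,\ g\in G).
\]
Integrating against a test function shows that $\chi_0$ is continuous. Average over $K$:
\[
w(g)=\int_Kw_0(kg)\,dk,\qquad \chi(r)=\int_K\chi_0(krk^{-1})\,dk.
\]
Then $w\in\mathcal W$ is left invariant under $K$, and $w(rg)=w(g)+\chi(r)$. Also $\chi(e^\eta)=\re\mu(\eta)$, so $\chi\ne0$.

The holomorphic homomorphism $R\to\C$ with real part $\chi$ is invariant under conjugation by $K$. By the identity theorem it is invariant under conjugation by $S$. Hence $\chi$ extends to a real character of $G=R\rtimes S$, that is, to a non-zero linear function on $A$.

The function $w-\chi$ is plurisubharmonic and left invariant under $R$ and $K$. By Lemma \ref{convex}, it comes from a continuous convex function $\varphi_0$ on $Z$. Thus $w(g)=\varphi(og)$, where
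\[
\varphi(z,x)=\varphi_0(z)+\chi(x),\qquad(z,x)\in Z\times A.
\]
The function $\varphi$ is convex and invariant under $H$. It is unbounded below, because $\chi\ne0$. Lemma \ref{cat} concludes the proof.
\end{proof}

\begin{proof}[Proof of {\rm b)}$\Rightarrow${\rm c)} in Theorem \ref{main}]
If c) failed, Proposition \ref{affine} and Lemmas \ref{noncentral} and \ref{central} would show that $H$ is of bounded or of horospherical type, contrary to b). This completes the induction.
\end{proof}

\section{Applications}\label{appl}

\subsection{Solvmanifolds}
The following answers questions (Q1) and (Q2) of \cite{FG}, for all solvable groups and all subgroups.

\begin{corollary}\label{solv}
Let $G$ be a simply connected solvable complex Lie group and $H$ any subgroup. The following conditions are equivalent:
\begin{itemize}
\item[i)] every invariant plurisubharmonic function is constant;
\item[ii)] every invariant pluriharmonic function is constant;
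\item[iii)] the image of $H$ spans $G/G'$ over $\R$, and $H$ lies in no proper connected complex Lie subgroup of $G$.
\end{itemize}
\end{corollary}
\begin{proof}
Clearly i) implies ii). Assume ii). No non-zero real character vanishes on $H$, which is the first half of iii). Suppose that $H$ lies in a proper connected complex subgroup $L$. Let $G^{(j)}$ be the last term of the derived series with $LG^{(j)}=G$, and put $L_1=LG^{(j+1)}$. This is a proper connected subgroup, and it is closed, as are all connected Lie subgroups of $G$. The manifold $G/L_1$ is simply connected and homogeneous under the abelian group $G^{(j)}/G^{(j+1)}$. So it is biholomorphic to $\C^m$ with $m\ge1$, contrary to ii).

Assume iii). We have $G=R$, and no non-zero real character vanishes on $H$. So $H$ is not of horospherical type. By Theorem \ref{main}, it remains to show that a vector $v$ with $\rho(H)v$ bounded is fixed by $G$.

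By Lie's theorem, $\rho$ is triangular with diagonal entries $e^{\nu_j}$, where the $\nu_j:G\to\C$ are holomorphic homomorphisms. The group $H$ acts on the span of $\rho(H)v$ with bounded image. Each $\nu_j$ occurring there has $\re\nu_j=0$ on $H$, so it vanishes. The action of $H$ on this span is thus unipotent and bounded, hence trivial. Therefore $H$ lies in the stabilizer $G_v$.

Let $P$ be the Zariski closure of $\rho(G)$. By a theorem of Chevalley \cite[\S7]{B}, its commutator subgroup is the unipotent group $P'=\rho(G')$. An algebraic homomorphism from $P$ to $\C^*$ or $\C$ pulls back to $e^\nu$ or $\nu$, with $\nu:G\to\C$ a holomorphic homomorphism. If it is trivial on $\rho(H)$, then $\re\nu=0$ on $H$, so it is trivial. It follows that the stabilizer $P_v$ maps onto the connected commutative group $P/P'$.

Hence $\rho(G)v=P'v$ is an orbit of a unipotent group, and so an affine space. In particular $G/G_v$ is simply connected, and $G_v$ is connected. By iii), $G_v=G$.
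\end{proof}

The equivalence of i) and ii) fails for general $G$. Indeed, a pluriharmonic function on the manifold of Example \ref{irr} lifts to $(\C^2\setminus\{0\})^2$ and extends to $\C^4$. Its Taylor series is invariant under $(x,y)\mapsto(e^{\sqrt2}x,e^{-1}y)$, so it is constant.

\subsection{Towers of abelian fibrations}
Let $G$ be simply connected and solvable, and let $\Gamma$ be discrete. Suppose that $G/\Gamma$ is non-compact and has the Liouville property. Conjecture 9.4 of \cite{FG} asserts that there are connected normal complex subgroups $1=G_0\subset\dots\subset G_m$ such that:
\begin{itemize}
\item[1)] each $G_i\Gamma$ is closed, each $G_i/G_{i-1}$ is abelian, and $G/G_m\Gamma$ is compact;
\item[2)] no non-zero complex linear form on $\fk g_i/\fk g_{i-1}$ which is real on the image of $G_i\cap\Gamma$ is fixed by conjugation by $\Gamma$.
\end{itemize}

\begin{proposition}\label{counter}
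This conjecture fails for a solvmanifold of dimension four.
\end{proposition}
\begin{proof}
Let $N=\C^2\times\C$ be the Heisenberg group, with product
\[
(x,t)(x',t')=(x+x',\,t+t'+\det(x,x')),
\]
and let $\Gamma_0=\Z^2\times\Z$. Let $B$ be the real logarithm of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. It has real eigenvalues $\pm\ell\neq0$, with eigenvectors $f_\pm$ of irrational slope. Let $z\in\C$ act on $N$ by $(x,t)\mapsto(e^{zB}x,t)$, and put
\[
G=N\rtimes\C,\qquad \Gamma=\Gamma_0\rtimes\Big(\Z+\frac{2\pi i}{\ell}\Z\Big).
\]
Then $\Gamma$ is discrete, and $G/\Gamma$ is a bundle over an elliptic curve with non-compact fibre $N/\Gamma_0$.

We have $G'=N$, and $\Gamma$ spans $G/G'$ over $\R$. A connected complex subgroup $L\supset\Gamma$ maps onto $\C$. So $L\cap N$ is connected, and since it contains $\Gamma_0$ it equals $N$. Thus $L=G$. By Corollary \ref{solv}, $G/\Gamma$ has the Liouville property. (For this split example, that also follows from \cite[Theorem A]{FG}.)

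Suppose that there is a series satisfying 1). Since $G/\Gamma$ is not compact, it has a first non-trivial term $G_i$. The abelian ideal $\fk g_i$ lies in the nilradical $\fk n$ and is stable under $B$. So it is either the centre $\fk z$ of $\fk n$ or one of the ideals $\fk z+\C f_\pm$.

In the second case, the image of $\Gamma_0$ in $N/G_i\simeq\C$ is a countable dense subgroup of a real line, so $G_i\Gamma$ is not closed. Hence $\fk g_i=\fk z$. The coordinate $t$ on $\fk z$ is real on $G_i\cap\Gamma$ and is fixed by conjugation, so 2) fails.
\end{proof}

\subsection{Zariski dense subgroups}
For perfect groups, no hypothesis on semisimple elements is needed.

\begin{corollary}\label{perfect}
Let $G=G'$ be a connected complex linear algebraic group and $H$ a Zariski dense subgroup. Every invariant plurisubharmonic function on $G$ is constant if and only if the image of $H$ in each simple quotient of $G$ is unbounded.
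\end{corollary}
\begin{proof}
The group $G$ is the semidirect product of its unipotent radical and a semisimple group. Its universal covering is therefore finite and algebraic, and we may assume that $G$ is simply connected. Since $G=G'$, the radical acts unipotently in every holomorphic representation. So these representations are algebraic.

There are no non-zero real characters, and $H$ cannot preserve a highest weight line in a non-trivial irreducible representation. So $H$ is not of horospherical type.

If $H$ is bounded in a simple quotient, the adjoint representation of that quotient shows that $H$ is of bounded type. Conversely, let $v$ be a non-fixed vector with $\rho(H)v$ bounded. The span of $\rho(H)v$ is stable under $G$, and $H$ acts on it through a relatively compact group. The image of $G$ is the Zariski closure of this group, so it is reductive. Being perfect and non-trivial, it has a simple quotient, in which $H$ is bounded. Now apply Theorem \ref{main}.
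\end{proof}

\begin{example}
Let $G=SL_2(\C)\ltimes\C^3$, with the irreducible action, and let $\Gamma$ be any Zariski dense discrete subgroup. The image of $\Gamma$ in $SL_2(\C)$ is unbounded, for otherwise $\Gamma$ would be virtually abelian by Bieberbach's theorem. So all plurisubharmonic functions on $G/\Gamma$, and hence all holomorphic functions, are constant. This applies to Margulis' groups, the case left open in \cite{W1}.
\end{example}

\end{document}
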